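\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{The order of growth of the periodic chromatic number of the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constants, how dense a periodic subset of the hyperbolic plane can be if it avoids a large distance $d$, and how many colours a periodic measurable colouring needs in order to avoid that distance.

The density is at most $1/(1+\cosh(d/2))$ for every $d>0$. This gains a factor of order $d$ over Hoffman's bound, and is within a factor $2\pi/3+o(1)$ of a construction. The least number of colours lies between $\frac12e^{d/2}$ and $(\pi/\sqrt3+o(1))e^{d/2}$. In hyperbolic $n$-space, we show that isometry-invariant random colourings need exactly the order $e^{(n-1)d/2}$ of colours.
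\end{abstract}

\section{Introduction}

Two questions are traditionally asked about the unit distance graph of $\R^2$. The first is the Hadwiger-Nelson problem, which asks for its chromatic number; the answer is now known to be $6$ or $7$ \cite{openai}. The second asks for the largest density of a measurable independent set, which lies between $0.229$ and $0.247$ \cite{croft,ambrus}. The best constructions known for both questions are periodic.

Kahle \cite{kahle} raised the first question for the graph $\Hyp(d)$, whose edges are the pairs of points of the hyperbolic plane $\Hyp$ at distance $d$. Kloeckner \cite{kloeckner} and Parlier and Petit \cite{pp17} coloured this graph with $O(d)$ colours. DeCorte and Golubev \cite{dg} used Hoffman's bound to show that six measurable colours are necessary for large $d$, and asked for bounds that grow with $d$ and for bounds in higher dimensions. Recently Voronov \cite{voronov} placed the chromatic number of $\Hyp(d)$ between a multiple of $d/(\log d)^2$ and $(1+o(1))d/\log d$.

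These economical colourings are arranged around one point at infinity, and their colour classes do not come with a density. As Bowen and Radin \cite{br} explained for packings, density in $\Hyp$ is well behaved for periodic sets, and more generally for random sets with an isometry-invariant law. A set or colouring is \emph{periodic} if it is invariant under a discrete group $\Gamma$ of isometries such that $\Gamma\backslash\Hyp$ has finite area. Call a set \emph{$d$-avoiding} if no two of its points are at distance $d$. Our subject is the following.
\begin{quote}\itshape
What is the supremum $\alpha(d)$ of the densities of periodic measurable $d$-avoiding sets? What is the least number $\chi_{\rm per}(d)$ of colours in a periodic measurable proper colouring of $\Hyp(d)$?
\end{quote}
The closest earlier work is that of Golubev \cite{golubev}, who proved
\[
\alpha(d)\le (d+1)e^{-d/2},\qquad \chi_{\rm per}(d)\ge e^{d/2}/(d+1).
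\]
In the other direction, the general colouring procedure for hyperbolic surfaces in \cite{pp16} uses $O(e^d)$ colours. We find the order of growth of both quantities.

\begin{theorem}\label{thm:main}
For every $d>0$,
\[
\alpha(d)\le\frac1{1+\cosh(d/2)}\qquad\text{and}\qquad \chi_{\rm per}(d)\ge 1+\cosh(d/2).
\]
As $d\to\infty$,
\[
\alpha(d)\ge\Big(\frac3\pi-o(1)\Big)e^{-d/2}\qquad\text{and}\qquad
\chi_{\rm per}(d)\le\Big(\frac{\pi}{\sqrt3}+o(1)\Big)e^{d/2},
\]
and the colourings in the last bound are invariant under fundamental groups of closed surfaces.
\end{theorem}

Thus a periodic set of density $\delta$ realises every distance larger than $2\log(2/\delta)$. As $\delta\to0$, this threshold cannot be lowered by more than $2\log(2\pi/3)+o(1)$, which is less than $1.5$. The same phenomenon occurs in every dimension.

\begin{theorem}\label{thm:higher}
For each $n\ge2$ there is a constant $C_n$ such that the following hold for all $d\ge2$.
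\begin{enumerate}
\item Every invariant random $d$-avoiding subset of $\Hyp^n$, and in particular every periodic measurable one, has density at most $C_ne^{-(n-1)d/2}$.
\item There is an invariant random colouring of $\Hyp^n$ with at most $C_ne^{(n-1)d/2}$ colours, all of whose classes are $d$-avoiding.
\end{enumerate}
\end{theorem}

Since some class of a $k$-colouring has density at least $1/k$, each part of Theorem~\ref{thm:higher} shows that the other is sharp up to the constant. We do not determine the leading constants in either theorem. Nor do our results improve the bounds for unrestricted colourings of $\Hyp(d)$ or of $\R^2$.

The density bounds use the fact that the correlation of a set is nonnegative at distances below $d$. Exploiting such sign conditions is the idea behind the refinement of the Lov\'asz number in \cite{mrr,schrijver}. Here we combine it with Abel inversion, which replaces the circle average by the wave propagator. The lower bound on $\alpha(d)$ is a direct use of the classical circle packings of \cite{fejestoth}.

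Our plane colourings label the tiles of a regular tiling by the projective line over $\F_p$. For $p=7$ this is an $8$-colouring of the heptagonal tiling; such a colouring has been used for this problem before, see \cite{bp}. To separate equally labelled tiles we use a congruence, in the spirit of Buser and Sarnak \cite{bs}. We also compare a modular surface with its compactification, in the spirit of Brooks \cite{brooks}.

Section~\ref{sec:prelim} collects the geometry and harmonic analysis that we need. The two theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:open} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic space and regular tilings}

Throughout, $\Hyp^n$ has curvature $-1$, $\Hyp=\Hyp^2$, and $G$ is the group of orientation-preserving isometries of $\Hyp^n$. We put
\[
\rho=\frac{n-1}2,\qquad a=\frac{n-3}2=\rho-1 .
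\]
In the upper half-space model, the distance $D$ between $(x,y)$ and $(x',y')$ satisfies
\begin{equation}\label{eq:dist}
|x-x'|^2=2yy'\big(\cosh D-\cosh\log(y/y')\big).
\end{equation}
In polar coordinates the metric of $\Hyp$ is $dt^2+\sinh^2t\,d\theta^2$. A disc of radius $r$ has area $2\pi(\cosh r-1)$, and a chord subtending an angle $\theta\le\pi$ at its centre has length $2\arsinh(\sinh r\,\sin(\theta/2))$.

For $m\ge7$, let $\mathcal T_m$ be the tiling of $\Hyp$ by closed regular $m$-gons, three meeting at each vertex. Each tile has area $(m-6)\pi/3$. Its inradius $r_m$ and circumradius $R_m$ are given by
\begin{equation}\label{eq:radii}
\cosh r_m=\frac1{2\sin(\pi/m)},\qquad \cosh R_m=\frac{\cot(\pi/m)}{\sqrt3}.
\end{equation}

\subsection{Invariant random sets}

An \emph{invariant random set} is a measurable subset of $\Omega\times\Hyp^n$, where $\Omega$ is a standard probability space, viewed as a random set $A\subseteq\Hyp^n$. We require that the joint law of the events $gx_1\in A,\dots,gx_k\in A$ does not depend on $g\in G$, for any points $x_1,\dots,x_k$. Invariant random colourings are defined in the same way. The \emph{density} and the \emph{correlation function} of $A$ are
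\[
\delta=\Pr(x\in A),\qquad K(r)=\Pr(x\in A,\ x'\in A)\quad\text{for }\operatorname{dist}(x,x')=r.
\]
Clearly $K\ge0$ and $K(0)=\delta$. If $A$ is almost surely $d$-avoiding, then $K(d)=0$.

Periodic sets are a special case. Let $A$ be measurable and invariant under a lattice $\Gamma$, which we may take to lie in $G$. After discarding a null set we may assume that $A$ is Borel. If $g$ is uniformly distributed in $\Gamma\backslash G$, then $g^{-1}A$ is an invariant random set of density $\operatorname{vol}(\Gamma\backslash A)/\operatorname{vol}(\Gamma\backslash\Hyp^n)$. The same randomisation turns a random colouring whose law is $\Gamma$-invariant into one whose law is $G$-invariant.

\subsection{Spherical functions}

The spherical functions of $\Hyp^n$ are
\[
\varphi_\lambda(r)=\mathrm{const}\cdot\int_0^\pi(\cosh r-\sinh r\cos\theta)^{i\lambda-\rho}\sin^{n-2}\theta\,d\theta,
\]
normalised by $\varphi_\lambda(0)=1$; see \cite[Chapter IV]{helgason}. In particular $\varphi_{i\rho}=1$. Substitute $e^t=\cosh r-\sinh r\cos\theta$, so that $\sinh^2r\sin^2\theta=2e^t(\cosh r-\cosh t)$. This gives the classical formula
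\begin{equation}\label{eq:mehler}
\sinh^{n-2}r\;\varphi_\lambda(r)=b_n\int_0^r(\cosh r-\cosh t)^a\cos(\lambda t)\,dt,
\end{equation}
with a constant $b_n>0$. The case $n=2$ is the formula on which \cite{dg} is based.

We use the Bochner-Godement theorem in the following form (see \cite[Chapter 9]{wolf}). If a continuous function of the distance is a positive semidefinite kernel on $\Hyp^n$, then it equals $\int\varphi_\lambda\,d\sigma(\lambda)$ for a finite positive measure $\sigma$ on $[0,\infty)\cup i(0,\rho]$.

\begin{lemma}\label{lem:wave}
Let $A$ be an invariant random subset of $\Hyp^n$ of density $\delta$. There is a continuous function $u:[0,\infty)\to\R$ such that
\begin{equation}\label{eq:ulower}
u(t)\ge\delta^2\cosh(\rho t)-\delta(1-\delta)\qquad(t\ge0)
\end{equation}
and
\begin{equation}\label{eq:abel}
\sinh^{n-2}r\;K(r)=b_n\int_0^r(\cosh r-\cosh t)^a\,u(t)\,dt\qquad(r>0).
\end{equation}
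\end{lemma}

\begin{proof}
The function $K-\delta^2$ is the covariance of the indicator of $A$, so it is a positive semidefinite kernel. It is a matrix coefficient of the unitary representation of $G$ on the closed span of the random variables $1_{x\in A}-\delta$. This space is separable and the representation is weakly measurable, hence continuous. Therefore
\[
K=\delta^2\varphi_{i\rho}+\int\varphi_\lambda\,d\sigma(\lambda),
\]
where $\sigma$ has total mass $K(0)-\delta^2=\delta(1-\delta)$. Set
\[
u(t)=\delta^2\cosh(\rho t)+\int\cos(\lambda t)\,d\sigma(\lambda).
\]
Then $u$ is continuous, and \eqref{eq:abel} follows from \eqref{eq:mehler} and Fubini's theorem. For real or purely imaginary $\lambda$ we have $\cos(\lambda t)\ge-1$, which gives \eqref{eq:ulower}.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}

\subsection{Upper bounds for the density}

Fix an invariant random $d$-avoiding set of density $\delta>0$, and let $u$ be as in Lemma~\ref{lem:wave}. Put $c=\cosh d$ and $f(\cosh t)=u(t)/\sinh t$. The function $f$ is continuous on $(1,\infty)$ and integrable near $1$. By \eqref{eq:abel}, the function
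\[
\Psi(y)=\int_1^y(y-w)^af(w)\,dw
\]
is a positive multiple of $K(r)$ at $y=\cosh r>1$. Hence
\begin{equation}\label{eq:signs}
\Psi\ge0\qquad\text{and}\qquad\Psi(c)=0.
\end{equation}

\begin{lemma}\label{lem:sign}
If $n=2$, then $u(d)\le0$.
\end{lemma}

\begin{proof}
Here $a=-1/2$. We first show that
\begin{equation}\label{eq:little}
\Psi(c-s)=o(\sqrt s)\qquad\text{as }s\to0^+.
\end{equation}
Given $\eta>0$, use the continuity of $f$ to write $f=f(c)+f_1+f_2$ on $(1,c]$, where $f_1$ is integrable and vanishes near $c$, and $|f_2|\le\eta$. The contributions of $f(c)$ and $f_1$ to $\Psi$ are smooth near $c$. Between $c-s$ and $c$, the contribution of $f_2$ changes by at most
\[
\eta\int_1^{c-s}\Big(\frac1{\sqrt{c-s-w}}-\frac1{\sqrt{c-w}}\Big)dw+\eta\int_{c-s}^c\frac{dw}{\sqrt{c-w}}\le4\eta\sqrt s .
\]
As $\Psi(c)=0$ and $\eta$ is arbitrary, \eqref{eq:little} follows.

Next, Fubini's theorem and the identity $\int_w^y((y-x)(x-w))^{-1/2}dx=\pi$ give Abel's inversion formula
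\[
\pi\int_1^yf(w)\,dw=\int_1^y\frac{\Psi(x)}{\sqrt{y-x}}\,dx .
\]
Subtract this formula at $y=c-\e$ from the formula at $y=c$. The range $1<x<c-\e$ contributes a nonpositive amount, because $\Psi\ge0$ and $(y-x)^{-1/2}$ decreases with $y$. Thus, by \eqref{eq:little},
\[
\pi\int_{c-\e}^cf(w)\,dw\le\int_0^\e\frac{\Psi(c-s)}{\sqrt s}\,ds=o(\e).
\]
Dividing by $\e$ and letting $\e\to0$ gives $f(c)\le0$.
\end{proof}

For $n=2$, Lemma~\ref{lem:sign} and \eqref{eq:ulower} give $\delta^2\cosh(d/2)\le\delta(1-\delta)$, that is,
\[
\delta\le\frac1{1+\cosh(d/2)}.
\]
The densities of the classes of a periodic colouring sum to $1$, so this proves the first two inequalities of Theorem~\ref{thm:main}.

\begin{remark}
By \eqref{eq:mehler}, $\varphi_0(d)\sim\frac2\pi de^{-d/2}$ in the plane. DeCorte and Golubev \cite{dg} show that $\min_{\lambda\in\R}\varphi_\lambda(d)/\varphi_0(d)$ tends to $\min_s(\sin s)/s\approx-0.217$. The least possible eigenvalue of the circle average therefore has size of order $de^{-d/2}$. So the factor $d$ in \cite{golubev} cannot be removed by estimating that eigenvalue more carefully.
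\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:higher}, part 1]
Now let $n\ge2$ be arbitrary. Since $a+1=\rho$, Fubini's theorem and \eqref{eq:signs} give
\[
\int_1^c(c-w)^a(w-1)f(w)\,dw=(c-1)\Psi(c)-\rho\int_1^c\Psi(y)\,dy\le0 .
\]
In other words $\int_0^dk(t)u(t)\,dt\le0$, where
\[
k(t)=(\cosh d-\cosh t)^a(\cosh t-1)\ge0 .
\]
Together with \eqref{eq:ulower}, this yields
\begin{equation}\label{eq:ratio}
\delta\int_0^dk(t)\cosh(\rho t)\,dt\le\int_0^dk(t)\,dt .
\end{equation}
For $t=d-s$ we have
\[
\cosh d-\cosh t=\tfrac12e^d(1-e^{s-2d})(1-e^{-s}),\qquad
\cosh t-1=\tfrac12e^{d-s}(1-e^{-t})^2.
\]
As $d\ge2$, it follows that $k(d-s)$ is at most a constant times $e^{\rho d}(1-e^{-s})^ae^{-s}$ for $0<s\le d$, and at least a positive constant times this expression for $0<s\le1$. Both constants depend only on $n$. The function $(1-e^{-s})^ae^{-s}$ is integrable on $(0,\infty)$. Hence the interval $[d-1,d]$ carries a proportion of $\int_0^dk$ that is bounded below in terms of $n$. On that interval $\cosh(\rho t)\ge\frac12e^{\rho(d-1)}$, so \eqref{eq:ratio} gives $\delta\le C_ne^{-\rho d}$.
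\end{proof}

\subsection{Periodic constructions in the plane}

For the lower bound on $\alpha(d)$, let $m$ be the least integer with $r_m\ge d$. By \eqref{eq:radii}, $m=(\pi+o(1))e^d$. Place an open disc of radius $d/2$ at the centre of each tile of $\mathcal T_m$. Points in one disc are less than $d$ apart, and points in different discs are more than $2r_m-d\ge d$ apart. The union of the discs is periodic, with density
\[
\frac{2\pi(\cosh(d/2)-1)}{(m-6)\pi/3}=\Big(\frac3\pi-o(1)\Big)e^{-d/2}.
\]

The colourings come from the next lemma.

\begin{lemma}\label{lem:labels}
For each prime $p\ge7$, the tiles of $\mathcal T_p$ can be labelled by the $p+1$ points of $\Proj^1(\F_p)$ so that the labelling is invariant under a torsion-free cocompact lattice in $G$, and distinct tiles with the same label are at distance at least
\[
2\log\frac{\sqrt3\,p}{\pi}-o(1)\qquad(p\to\infty).
\]
\end{lemma}

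\begin{proof}
\emph{The modular tessellation.} Let $U$ be a second copy of the hyperbolic plane, in the upper half-plane model, and let
\[
\tau=\{x+iy\in U: 0\le x\le\tfrac12,\ x^2+y^2\ge1\}.
\]
The reflections $s_1(z)=-\bar z$, $s_2(z)=1-\bar z$ and $s_3(z)=1/\bar z$ in the sides of $\tau$ generate $W=\mathrm{PGL}_2(\Z)$, with defining relations
\[
s_i^2=(s_1s_3)^2=(s_2s_3)^3=1 .
\]
The stabiliser of the cusp $\infty$ is $\langle s_1,s_2\rangle$. For $\xi\in\Proj^1(\mathbb Q)$, the \emph{cell} of $\xi$ is the union of the triangles $w\tau$ with $w\infty=\xi$.

The cell of $\infty$ lies in the horoball $y\ge\sqrt3/2$. Consequently the cell of a reduced fraction $b/q$ lies in a horoball of Euclidean diameter $2/(\sqrt3q^2)$. If $b/q$ and $\infty$ have the same reduction in $\Proj^1(\F_p)$, then $p$ divides $q$. Applying elements of $W$, we conclude that
\begin{equation}\label{eq:modular}
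\parbox{0.8\textwidth}{the cells of two distinct cusps with the same reduction modulo $p$ are at distance at least $2\log(\sqrt3\,p/2)$.}
\end{equation}

\emph{The labels.} Let $N$ be the normal closure of $(s_2s_1)^p$ in $W$. By Poincar\'e's polygon theorem, $W_p=W/N$ is the symmetry group of $\mathcal T_p$. It is generated by the reflections in a triangle $\tau_p$ with angles $\pi/p$, $\pi/2$, $\pi/3$, whose first vertex is the centre of a tile $F_0$. The stabiliser of $F_0$ is the image of $\langle s_1,s_2\rangle$.

Since $s_2s_1$ is the translation $z\mapsto z+1$, the group $N$ acts trivially on $\Proj^1(\F_p)$. We can therefore label the tile $wF_0$ by the reduction of $w\infty$ modulo $p$.

Let $\Gamma$ consist of the orientation-preserving elements of $W_p$ that act trivially on $\Proj^1(\F_p)$. This subgroup has finite index and preserves the labels. Each nontrivial rotation in $W_p$ is conjugate to a power of $s_1s_3$, $s_2s_3$ or $s_2s_1$. These three elements have prime orders $2$, $3$, $p$ and act nontrivially on $\Proj^1(\F_p)$. Hence $\Gamma$ is torsion-free.

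\emph{Comparison of the two tilings.} Write $r=r_p$. In polar coordinates $(t,\theta)$ about the centre of $F_0$,
\[
\tau_p=\{0\le\theta\le\pi/p,\ \tanh t\cos\theta\le\tanh r\}.
\]
For $t>0$ define $\Phi(t,\theta)=x+iy$ by
\[
x=\cosh r\,\sin\theta,\qquad y=\frac{\sinh r}{\sinh t}.
\]
By \eqref{eq:radii}, $\theta=\pi/p$ corresponds to $x=1/2$. Squaring the inequality $\coth t\ge\coth r\cos\theta$ shows that it is equivalent to $x^2+y^2\ge1$. So $\Phi$ is a homeomorphism from $\tau_p$, with the vertex $t=0$ removed, onto $\tau$, and it takes sides to the corresponding sides. Moreover
\begin{equation}\label{eq:pullback}
\frac{dx^2+dy^2}{y^2}=\coth^2t\;dt^2+\coth^2r\,\cos^2\theta\,\sinh^2t\;d\theta^2 .
\end{equation}

Extend $\Phi^{-1}$ equivariantly to a map $\Pi$ from $U$ onto $\Hyp$ with the centres of the tiles removed. The point stabilisers in $W$ inject into $W_p$, so $N$ acts freely on $U$, and $\Pi$ is the covering map $U\to N\backslash U$. It takes the cell of $w\infty$ onto the punctured tile $wF_0$. Put $\beta=\coth r=1+O(p^{-2})$. We record two properties of lifting along $\Pi$.
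\begin{enumerate}
\item[(a)] If a path avoids the open inscribed discs of the tiles, then its lift is at most $\beta$ times as long. This follows from \eqref{eq:pullback}, as $t\ge r$ along the path.
\item[(b)] An arc of angle $\theta$ on an inscribed circle lifts to an arc of a $W$-translate of the horocycle $y=1$, of length at most $\theta\cosh r$. By \eqref{eq:dist}, the ends of the lift are at distance at most $2\arsinh(\frac12\theta\cosh r)$.
\end{enumerate}

\emph{The separation.} Let $F\ne F'$ have the same label, and let $D$ be the distance between them. We may assume that $D\le2\log p$. A shortest segment from $F$ to $F'$ has its ends on the boundaries of these tiles, so it meets each open inscribed disc in a full chord or not at all. Replace each chord by an arc of angle $\theta\le\pi$ with the same ends, and lift the resulting path to $U$. Then replace each lifted arc by the geodesic segment joining its ends.

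The new path joins a cell over $F$ to a cell over $F'$. The cusps of these cells are distinct and have the same reduction modulo $p$. By \eqref{eq:modular}, the path has length at least $2\log(\sqrt3\,p/2)$.

To bound its length from above, consider a chord of angle $\theta$. It has length $\ell=2\arsinh s$, where $s=\sinh r\,\sin(\theta/2)$. By (b), it has been replaced by a segment of length at most
\[
2\arsinh(\mu s)\le\min\{\mu\ell,\ \ell+2\log\mu\},\qquad
\mu=\beta\,\frac{\theta/2}{\sin(\theta/2)}\in\Big[1,\frac{\beta\pi}2\Big].
\]
If $\theta\le p^{-1/4}$, then $\mu=1+O(p^{-1/2})$. If $\theta>p^{-1/4}$, then $\ell\ge\frac32\log p-O(1)$, because $\sinh r\sim p/(2\pi)$. For large $p$ there is at most one chord of the second kind, as $D\le2\log p$. Using (a) for the rest of the path, we obtain
\[
2\log\frac{\sqrt3\,p}2\le\big(1+O(p^{-1/2})\big)D+2\log\frac{\beta\pi}2=D+2\log\frac\pi2+o(1).
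\]
This is the required bound on $D$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Fix $0<\e<1/4$. For large $d$, the prime number theorem provides a prime $p$ with
\[
(1+\e)\frac\pi{\sqrt3}\,e^{d/2}\le p\le(1+2\e)\frac\pi{\sqrt3}\,e^{d/2}.
\]
By Lemma~\ref{lem:labels}, distinct tiles of $\mathcal T_p$ with the same label are more than $d$ apart once $d$ is large. By \eqref{eq:radii},
\[
e^{R_p}\le\frac2{\sqrt3}\cot\frac\pi p\le\frac{2p}{\sqrt3\,\pi}\le\frac23(1+2\e)e^{d/2}<e^{d/2},
\]
so each tile has diameter less than $d$. Order the labels, and give each point the least label of a tile containing it. This is a proper Borel colouring of $\Hyp(d)$ with $p+1$ colours, invariant under a torsion-free cocompact lattice. Since $\e$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\subsection{Invariant colourings in every dimension}

\begin{proof}[Proof of Theorem~\ref{thm:higher}, part 2]
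Realise $\Hyp^n$ as $\{x:\langle x,x\rangle=1,\ x_0>0\}$, where $\langle x,y\rangle=x_0y_0-x_1y_1-\dots-x_ny_n$. Let $V$ be the set of primitive vectors $v\in\Z^{n+1}$ with $\langle v,v\rangle=0$ and $v_0>0$. For $v\in V$ put $h_v(x)=\langle x,v\rangle>0$. Then $\log h_v$ is a Busemann function, and so is $1$-Lipschitz.

At $x=(1,0,\dots,0)$ one sees that $\langle v,w\rangle\le2h_v(x)h_w(x)$, and by invariance this holds at every $x$. Therefore, if $v\ne w$ and $\operatorname{dist}(x,x')=d$,
\begin{equation}\label{eq:horo}
0<\langle v,w\rangle\le2e^d\,h_v(x)\,h_w(x').
\end{equation}
Suppose that $v$ and $w$ span the same line modulo an odd prime $p$. Write $w=\lambda v+pz$ with $z\in\Z^{n+1}$ and $\lambda$ an integer prime to $p$. The equation $\langle w,w\rangle=0$ becomes $2\lambda\langle v,z\rangle+p\langle z,z\rangle=0$, so $p$ divides $\langle v,z\rangle$. Hence
\begin{equation}\label{eq:cong}
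p^2\ \text{ divides }\ \langle v,w\rangle=p\langle v,z\rangle .
\end{equation}
There are at most $2p^n/(p-1)\le3p^{n-1}$ isotropic lines modulo $p$.

\emph{Layers.} For each $x$, only finitely many values $h_v(x)$ lie below any given bound, so $h=\min_{v\in V}h_v$ is well defined. The group $\Gamma_0$ of integer matrices in $G$ is a lattice \cite{bhc}. The quotient $\Gamma_0\backslash\Hyp^n$ is the union of a compact set and finitely many cusps, which are centred at lines spanned by vectors of $V$. Thus $h\le B$ for some $B=B(n)\ge1$.

Let $v(x)$ be a vector attaining the minimum at $x$, with ties broken by independent uniform random marks on $V$. Define the \emph{layer} $j(x)\ge0$ by
\[
Be^{-j(x)-1}<h(x)\le Be^{-j(x)}.
\]

\emph{Colouring one slab.} Fix $v$ and $j$, and choose upper half-space coordinates with $v$ at infinity. The slab $Be^{-j-1}<h_v\le Be^{-j}$ then has the form $Y\le y<eY$. Put $L=Ye^{d/2}/\sqrt2$. By \eqref{eq:dist} and $d\ge2$, two points of the slab at distance $d$ have horizontal separation in $[L,6L)$.

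Divide $\R^{n-1}$ into half-open cubes of side $L/n$, and colour them by their coordinates modulo $6n+1$. Points of equal colour are less than $L$ or more than $6L$ apart. This gives a proper colouring of the slab with $M=(6n+1)^{n-1}$ colours. Apply to the grid a uniform random translation modulo its period, followed by a uniform random orthogonal map. The law of the resulting colouring does not depend on the choice of coordinates. Do this independently for all pairs $(v,j)$, and let $\kappa(x)$ be the colour of $x$ in the slab $(v(x),j(x))$.

\emph{The colouring.} Let $T_j=\sqrt2\,Be^{d/2-j}$, and let $J$ be the largest integer with $T_J\ge1$. For $0\le j\le J$ choose an odd prime $p_j\in(T_j,4T_j]$. Using disjoint palettes for the two cases, give a point $x$ of layer $j$ the colour
\[
\begin{cases}
\big(j,\ \text{the line of }v(x)\bmod p_j,\ \kappa(x)\big)&\text{if }j\le J,\\[2pt]
\big(j\bmod(\lceil d\rceil+2),\ \kappa(x)\big)&\text{if }j>J.
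\end{cases}
\]
The number of colours is at most
\[
M\Big(\sum_{j=0}^J3p_j^{\,n-1}+\lceil d\rceil+2\Big)\le C_ne^{(n-1)d/2}.
\]

Suppose that $x$ and $x'$ are at distance $d$ and have the same colour. Since $\log h$ is $1$-Lipschitz, $|j(x)-j(x')|<d+1$. In either case it follows that $j(x)=j(x')$; call this layer $j$. If $v(x)\ne v(x')$, then \eqref{eq:horo} shows that $\langle v(x),v(x')\rangle$ is a positive integer no larger than $T_j^2$. For $j>J$ this is impossible because $T_j<1$. For $j\le J$ it contradicts \eqref{eq:cong}, because $p_j>T_j$. Hence $x$ and $x'$ lie in the same slab and $\kappa(x)=\kappa(x')$, which is also impossible. So the colouring is proper.

Its law is invariant under the finite-index subgroup $\Gamma$ of $\Gamma_0$ that acts trivially modulo $p_0,\dots,p_J$. Translating by an independent uniform element of $\Gamma\backslash G$, as in Section~\ref{sec:prelim}, makes the law $G$-invariant.
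\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Theorem~\ref{thm:main} confines $e^{d/2}\alpha(d)$ asymptotically to the interval $[3/\pi,2]$. Does it tend to $3/\pi$?

\item Does $e^{-d/2}\chi_{\rm per}(d)$ converge? All of its limit points lie in $[1/2,\pi/\sqrt3]$.

\item For $n\ge3$, can the random colourings of Theorem~\ref{thm:higher} be replaced by colourings invariant under cocompact lattices, with the same order of growth?

\item Without any symmetry requirement, is the chromatic number of $\Hyp(d)$ asymptotic to the upper bound $d/\log d$ of \cite{voronov}?
\end{enumerate}

\end{document}
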